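\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\cP{\mathcal P}
\newcommand\whp{\textbf{whp}}
\newcommand\ett[1]{\boldsymbol1[#1]}

\begin{document}
\title[Rainbow Hamilton cycles: a short proof]
{A short proof for rainbow Hamilton cycles in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the edges of a random $2q$-regular graph on $n$ vertices at
random, using each of $n$ colours $q$ times. Janson and Wormald showed
that the probability of a rainbow Hamilton cycle tends to 1 if $q\ge4$
and to 0 otherwise. We give a short proof, in which the second moment is
written exactly as an integral and its dominant point is located by the
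convexity of one function of one variable.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A subgraph of an edge-coloured graph is called \emph{rainbow} when its
edges all have different colours. Fix a positive integer $q$ and put
$d=2q$. Take a uniformly random $d$-regular graph on $n$ labelled
vertices, and give it a uniformly random edge-colouring in which each of
the colours $1,\dots,n$ is used exactly $q$ times. The result is denoted
by $G_c(n,2q)$. Limits are taken as $n\to\infty$, and \whp{} stands for
`with probability tending to 1'.

Our purpose is to give a simpler proof of the following theorem. (Bal
and Frieze \cite{BF} use it to find rainbow Hamilton cycles in random
graphs that are not regular.)

\begin{theorem}[Janson and Wormald \cite{JW}]\label{T1}
If $q\ge4$, then \whp{} $G_c(n,2q)$ has a rainbow Hamilton cycle. If
$q\le3$, then \whp{} it has none.
\end{theorem}

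Without the colours, every fixed degree $d\ge3$ is enough for a Hamilton
cycle. This is the theorem of Robinson and Wormald \cite{RW92,RW94}, for
which they devised small subgraph conditioning. The proof of
Theorem~\ref{T1} in \cite{JW}, the only one known to us, uses that
method, and its hard part is the variance. As in Frieze, Jerrum, Molloy,
Robinson and Wormald \cite{FJMRW}, pairs of cycles are classified by two
overlap parameters, and Stirling's formula leads to a function that must
be maximized over a triangle. Its stationary points are governed by a
quintic. The quintic is factorized, two unwanted roots are located and
dismissed by separate arguments, and then the boundary is examined. That
argument was found with the help of computer algebra. (A double sum also
underlies the recent second moment formula of Adler and Haber \cite{AH}
for uncoloured 2-factors.)

We avoid this maximization by carrying out the sum over overlaps exactly,
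before making any approximation. Dirichlet's integral turns the
factorials into powers, after which the sum is the trace of a power of a
$2\times2$ matrix. What remains is to bound an eigenvalue of this matrix.
The bound follows from a convexity argument that treats all $q\ge4$
together, and whose main input is that the \emph{first} moment grows
exponentially; see Section~\ref{S:var}.

The framework is that of \cite{JW}: the bipartite model, the variables
on which we condition, and the limits in
Lemmas~\ref{LE}--\ref{LE2} all come from there. The new part is the proof
of Lemma~\ref{LE2}. We also rephrase the short cycle count so that all
factorial moments are obtained at once. No result of \cite{JW} is
assumed. Beyond textbook facts, we quote only the general small subgraph
conditioning theorem and the probability that a random pairing is simple.

\section{Pairings and a bipartite graph}\label{S:prel}

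We call the $n$ vertices and the $n$ colours \emph{nodes}, and give every
node $d$ \emph{slots}. The slots of a colour are grouped two by two, as
the ends of its $q$ edges. A \emph{pair} consists of a vertex slot and a
colour slot. Let $\cP$ be a uniformly random partition of all slots into
$dn$ pairs. Writing $[x]_k=x(x-1)\cdots(x-k+1)$, we have
\begin{equation}\label{prob}
 \P(F\subseteq\cP)=1/[dn]_{|F|}
\end{equation}
for every set $F$ of disjoint pairs.

Attaching each end of each edge to the vertex with which it is paired
gives a coloured $d$-regular multigraph $G^*$. Every possible value of
$G_c(n,2q)$ comes from exactly $(d!\,2^qq!)^n$ choices of $\cP$, so $G^*$
conditioned on being simple is $G_c(n,2q)$. The edges induce a uniformly
random perfect matching of the vertex slots. Thus $G^*$ without its
colours is the usual configuration model, which is simple with
probability tending to $e^{-(d^2-1)/4}>0$, see \cite[Chapter~9]{JLR}.

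We may also view $\cP$ as a bipartite multigraph on the $2n$ nodes, with
the pairs as its edges. A cycle of pairs \emph{goes straight} at a colour
if the two slots it uses there are the ends of one edge, and otherwise it
\emph{turns}. (Going straight is the traffic rule of \cite{JW}.) A
\emph{tour} is a set of $2n$ disjoint pairs forming a cycle that visits
every node and never turns. Let $Y$ be the number of tours contained in
$\cP$. This is the number of rainbow Hamilton cycles in $G^*$, so
Theorem~\ref{T1} is a consequence of the next statement.

\begin{theorem}\label{T2}
If $q\ge4$, then $Y>0$ \whp. If $q\le3$, then $Y=0$ \whp.
\end{theorem}

\section{Small subgraphs}\label{S:small}

We use small subgraph conditioning in the form given by Janson
\cite[Theorem~1 and Lemma~1]{J95}; see also \cite[Chapter~9]{JLR}.

\begin{theorem}\label{T0}
Let $\lambda_k>0$ and $\delta_k>-1$ be constants, where $k$ ranges over a
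countable set. For each $n$, let $Y$ and the $X_k$ be nonnegative integer
random variables on a common probability space, with $\E Y>0$. Assume
that, whenever $(m_k)$ is a family of nonnegative integers with finite
sum,
\begin{enumerate}
\item[(i)] $\E\prod_k[X_k]_{m_k}\to\prod_k\lambda_k^{m_k}$,
\item[(ii)] $\E\bigl(Y\prod_k[X_k]_{m_k}\bigr)/\E Y
 \to\prod_k\bigl(\lambda_k(1+\delta_k)\bigr)^{m_k}$,
\end{enumerate}
and assume also that
\begin{enumerate}
\item[(iii)] $\E Y^2/(\E Y)^2\to
 \exp\bigl(\sum_k\lambda_k\delta_k^2\bigr)<\infty$.
\end{enumerate}
Then $Y>0$ \whp.
\end{theorem}

By the method of moments, (i) implies the usual hypothesis that the $X_k$
converge jointly to independent Poisson variables with means $\lambda_k$.

For $i\ge1$ and $0\le j\le i$, an \emph{$(i,j)$-cycle} is a cycle of $2i$
disjoint pairs that turns at exactly $j$ of its $i$ colours. Let $X_{ij}$
be the number of $(i,j)$-cycles in $\cP$. From now on we write $t=d-2$
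and, for $d\ge4$,
\[
 f=(t+1)\Bigl(\frac td\Bigr)^t,\qquad a=\frac1{d-1},\qquad b=\frac2{d-2}.
\]
Each of the next three sections proves one of the following lemmas.

\begin{lemma}\label{LE}
If $q\le3$, then $\E Y\to0$. If $q\ge4$, then $f>1$ and
\[
 \E Y\sim\pi\sqrt{t/d}\,f^n.
\]
\end{lemma}

\begin{lemma}\label{L1}
If $q\ge4$, then the variables $X_{ij}$ satisfy \textup{(i)} and
\textup{(ii)} with
\[
 \lambda_{ij}=\frac1{2i}\binom ij(d-1)^i(d-2)^j,\qquad
 \delta_{ij}=(-a)^i(-b)^j-a^i\,\ett{j=0}.
\]
\end{lemma}

\begin{lemma}\label{LE2}
If $q\ge4$, then $\E Y^2/(\E Y)^2\to\sqrt{d/(d-4)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $q\le3$, use Lemma~\ref{LE} and Markov's inequality. Let $q\ge4$.
Since $|\delta_{ij}|\le2a<1$, only (iii) needs to be checked. Put
$c=a(d+2)/(d-2)<1$. The binomial theorem gives
\[
 \sum_{i,j}\lambda_{ij}\delta_{ij}^2
 =\sum_{i\ge1}\frac{c^i+a^i-2(-a)^i}{2i}
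 =\frac12\ln\frac{(1+a)^2}{(1-c)(1-a)}
 =\frac12\ln\frac d{d-4},
\]
so (iii) is Lemma~\ref{LE2}, and Theorem~\ref{T0} applies.
\end{proof}

\section{Expectation}\label{S:exp}

\begin{proof}[Proof of Lemma~\ref{LE}]
An oriented tour is specified by an entry slot and an exit slot at each
vertex, an entry slot at each colour, and one of the $n!\,(n-1)!$ cyclic
orders in which vertices and colours alternate. By \eqref{prob},
\[
 \E Y=\bigl(d^2(d-1)\bigr)^n\,\frac{n!\,(n-1)!}{2\,[dn]_{2n}}.
\]
By Stirling's formula this is $O(n^{-1/2})$ for $d=2$, and is asymptotic
to $\pi\sqrt{t/d}\,f^n$ for $d\ge4$. For $d=4,6,8$ the values of $f$ are
$3/4$, $80/81$ and $5103/4096$, and for $d\ge10$ we have
$f>(d-1)e^{-2}>1$.
\end{proof}

\section{Short cycles}\label{S:cyc}

The following is the matrix argument of \cite{JW}, normalized so that the
matrices are stochastic.

\begin{proof}[Proof of Lemma~\ref{L1}]
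Let $\P^*$ be the law of $\cP$ obtained by choosing a uniformly random
tour $H$ and pairing the other slots uniformly. It has density $Y/\E Y$
with respect to $\P$, so the left side of (ii) is a factorial moment
under $\P^*$. Call the slots of $H$ \emph{marked}. The marks at different
nodes are independent: they are two uniformly chosen slots at a vertex,
and the ends of a uniformly chosen edge at a colour. A slot is marked
with probability $p_1=2/d$, and unmarked with probability $p_0=t/d$.

Let $F$ be a set of boundedly many disjoint pairs. If $F\subseteq\cP$ and
$n$ is large, then $S=F\cap H$ is a union of disjoint paths. For such a
set $S\subseteq F$, let $M_S$ be the event that the marked slots of $F$
are exactly the slots of $S$, and condition on any marking in $M_S$. We
can generate $H$ by placing the vertices and the colours at random in
alternate positions round a $2n$-gon, and tossing a coin at each node to
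decide which marked slot faces clockwise. Reveal the position and coin of
one end node of each path in $S$. Then $S\subseteq H$ prescribes the
position and coin of each of the $|S|$ other nodes, and with probability
$1-O(1/n)$ no positions clash. So $S\subseteq H$ has conditional
probability $(1+o(1))(2n)^{-|S|}$. Independently, $F\setminus S$ is
present with probability $1/[tn]_{|F\setminus S|}$. Hence, uniformly in
$F$,
\begin{equation}\label{planted}
 \P^*(F\subseteq\cP)=\frac{\rho(F)+o(1)}{(dn)^{|F|}},
 \qquad\text{where }
 \rho(F)=\sum_S\frac{\P^*(M_S)}{p_1^{|S|}p_0^{|F\setminus S|}}.
\end{equation}
Note that $\rho(F)$ is bounded, and is multiplicative over the components
of $F$.

Suppose that $F$ is an $(i,j)$-cycle. Number its pairs cyclically, and
let $\sigma_k\in\{0,1\}$ indicate whether the $k$th pair is in $S$. Every
sequence $\sigma$ except $(1,\dots,1)$ is allowed. The node between pairs
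$k$ and $k+1$ contributes a factor
$p_{\sigma_k}K_k(\sigma_k,\sigma_{k+1})$ to $\P^*(M_S)$, where the
stochastic matrix $K_k$ gives the law of the mark on the exit slot
conditional on that on the entry slot. At a vertex, at a colour where $F$
goes straight, and at a colour where it turns, $K_k$ is respectively
\[
 \begin{pmatrix}1-2a&2a\\1-a&a\end{pmatrix},\qquad
 \begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}1-b&b\\1&0\end{pmatrix},
\]
with determinants $-a$, $1$ and $-b$. The trace of a $2\times2$
stochastic matrix is 1 plus its determinant, and therefore
\[
 \rho(F)=\Tr(K_1\cdots K_{2i})-\prod_kK_k(1,1)=1+\delta_{ij}.
\]

Counting from an initial vertex and in a chosen direction, we see that
the number of possible $(i,j)$-cycles is
\[
 \frac1{2i}\,[n]_i^2\,\bigl(d^2(d-1)\bigr)^i\binom ij(d-2)^j
 \sim\lambda_{ij}(dn)^{2i}.
\]
Now $\prod[X_{ij}]_{m_{ij}}$ counts lists of distinct cycles in $\cP$ of
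prescribed types. In all but a fraction $O(1/n)$ of the possible lists,
no two cycles share a node. By \eqref{prob} and \eqref{planted}, these
lists give the limits in (i) and (ii). For any other list, the union of
the cycles has some number $v$ of nodes and at least $v+1$ pairs. There
are $O(n^v)$ such lists for each $v$, so their total contribution is
$O(1/n)$ under either law.
\end{proof}

\section{Variance}\label{S:var}

Here we prove Lemma~\ref{LE2}. Throughout, $q\ge4$, so that $t\ge6$ and
$f>1$. For $r\ge0$, let $\alpha=\alpha(r)>0$ and $-\beta=-\beta(r)\le0$
be the roots of
\begin{equation}\label{char}
 \chi(X)=X^2-\bigl(1+(t-1)r^2\bigr)X-(t+1)r^2.
\end{equation}
In particular, $\alpha(1)=t+1$ and $\beta(1)=1$. We begin with an exact
formula.

\begin{lemma}\label{Lint}
Let $n\ge3$. With $r=\sqrt{xy}$ and $s=1+(x+y)/t$,
\begin{equation}\label{int}
 \frac{\E Y^2}{\E Y}=1+\frac{tn+1}{2t}\int_0^\infty\!\!\int_0^\infty
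 \frac{\alpha^n+(-\beta)^n-1}{y\,s^{tn+2}}\,dx\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Fix a tour $H$, and view it as a rainbow cycle with $n$ edges. By
symmetry, $\E Y^2/\E Y=\E(Y\mid H\subseteq\cP)$. If another tour $H'$ in
$\cP$ uses a slot of $H$, then it uses the whole corresponding edge of
$H$, since tours do not turn. So $H'$ arises by deleting a set $D$ of
$m\ge1$ edges from $H$, and joining up the resulting $m$ paths and $m$
free colours by $2m$ pairs that avoid the slots of $H$.

To specify $H'$ with an orientation, we choose how it enters and leaves
each of these pieces. There are $t$ ways for a free colour, $t(t-1)$ for
a path that is a single vertex, and $2t^2$ for a longer path. We then
choose one of the $m!\,(m-1)!$ alternating cyclic orders of the pieces.
Let $W(D)$ be the product of a factor $t-1$ for each one-vertex path and
a factor $2t$ for each longer path. The new pairs are present with
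conditional probability $1/[tn]_{2m}$, so
\begin{equation}\label{sum}
 \frac{\E Y^2}{\E Y}
 =1+\sum_{m=1}^n\frac{t^{2m}\,m!\,(m-1)!}{2\,[tn]_{2m}}\sum_{|D|=m}W(D).
\end{equation}

Dirichlet's integral states that, for $A,B,C>0$,
\[
 \int_0^\infty\!\!\int_0^\infty
 \frac{x^{A-1}y^{B-1}}{(1+x+y)^{A+B+C}}\,dx\,dy
 =\frac{\Gamma(A)\Gamma(B)\Gamma(C)}{\Gamma(A+B+C)}.
\]
Taking $(A,B,C)=(m+1,\,m,\,tn-2m+1)$ and rescaling $x$ and $y$ by $t$, we
get
\begin{equation}\label{dir}
 \frac{t^{2m}\,m!\,(m-1)!}{2\,[tn]_{2m}}
 =\frac{tn+1}{2t}\int_0^\infty\!\!\int_0^\infty
 \frac{r^{2m}}{y\,s^{tn+2}}\,dx\,dy.
\end{equation}

It remains to sum $W(D)r^{2|D|}$. Go round $H$, and charge the factor of
each path to the deleted edge that follows it. A kept edge then has
weight 1, while a deleted edge has weight $2tr^2$ after a kept edge and
$(t-1)r^2$ after a deleted one. Thus
\[
 1+\sum_{D\ne\emptyset}W(D)r^{2|D|}
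 =\Tr\begin{pmatrix}1&2tr^2\\1&(t-1)r^2\end{pmatrix}^{\!n}
 =\alpha^n+(-\beta)^n,
\]
because the matrix has characteristic polynomial $\chi$. With \eqref{sum}
and \eqref{dir}, this gives \eqref{int}.
\end{proof}

The integrand is governed by $\alpha/s^t$, and $s\ge1+2r/t$. We therefore
compare $\alpha$ with the polynomial
\[
 L(r)=f\,(1+2r/t)^t=(t+1)w^t,\qquad\text{where } w=(t+2r)/d.
\]

\begin{lemma}\label{Lconv}
We have $\alpha(r)<L(r)$ for all $r\ge0$ except $r=1$. As $r\to1$,
\[
 \frac{\alpha(r)}{L(r)}=1-\frac{t^2(t-2)}{d^3}(r-1)^2+O(|r-1|^3).
\]
\end{lemma}

\begin{proof}
At $r=0$ the claim is $1<f$. For $r>0$, use \eqref{char} to write
\begin{equation}\label{h}
 h(r):=\frac{(L-\alpha)(L+\beta)}{rL}=\frac{\chi(L)}{rL}
 =\frac{L-1}r-(t-1)r-rw^{-t}.
\end{equation}
We show that $h$ is strictly convex. The term $(L-1)/r$ is the sum of
$(f-1)/r$, which is convex because $f>1$, and a polynomial with positive
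coefficients. The coefficient of $r^2$ is
$f\binom t3(2/t)^3>\frac43\cdot\frac56\cdot\frac46>\frac12$. So the
second derivative of $(L-1)/r$ exceeds 1. On the other hand, $w$ is the
average of $t$ ones and two copies of $r$, so the arithmetic--geometric
mean inequality gives $w^d\ge r^2\ge4(r-1)$. Hence
\[
 (rw^{-t})''=\frac{4t\bigl((t-1)r-t\bigr)}{d^2w^d}
 \le\frac{t^2}{d^2}\cdot\frac{4(r-1)}{w^d}<1,
\]
and $h''>0$ on $(0,\infty)$.

At $r=1$ we have $w=1$, $L=t+1$, $L'=2t(t+1)/d$ and
$L''=4t(t^2-1)/d^2$. Thus $h(1)=0$, and
\begin{align*}
 h'(1)&=L'-2t+2t/d=0,\\
 h''(1)&=L''-2L'+2t+4t/d^2=2t^2(t-2)/d^2.
\end{align*}
By convexity, $h(r)>0$ for $r\ne1$. Both claims now follow from
$1-\alpha/L=rh/(L+\beta)$, since $L+\beta$ is positive and equals $d$ at
$r=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LE2}]
We apply Laplace's method to \eqref{int}. Put
\[
 \varphi(x,y)=\frac{\alpha}{fs^t}
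 =\frac{\alpha(r)}{L(r)}\Bigl(\frac{t+2r}{t+x+y}\Bigr)^t.
\]
By Lemma~\ref{Lconv} and $2r\le x+y$, we have $\varphi<1$ on
$[0,\infty)^2$ except at $(1,1)$. Near that point set $x=1+u+v$ and
$y=1+u-v$, so that $dx\,dy=2\,du\,dv$. Up to terms of third order,
$r=1+u-v^2/2$, and hence
\[
 \ln\varphi=-\frac{t^2(t-2)}{d^3}\,u^2-\frac td\,v^2+O(|u|^3+|v|^3).
\]
On a sufficiently small fixed neighbourhood $U$ of $(1,1)$, the integrand
in \eqref{int} is uniformly $(1+o(1))f^n\varphi^n/(ys^2)$. Rescaling $u$
and $v$ by $\sqrt n$ and using dominated convergence, we find that the
integral over $U$ is asymptotic to
\begin{equation}\label{main}
 f^n\cdot\frac{t^2}{d^2}\cdot\frac{2\pi}n
 \Bigl(\frac{t^2(t-2)}{d^3}\cdot\frac td\Bigr)^{-1/2}
 =\frac{2\pi}n\sqrt{\frac t{t-2}}\,f^n.
\end{equation}

For the rest of the integral, $\alpha-\beta=1+(t-1)xy$ and
$\alpha\beta=(t+1)xy$ give $0\le\beta\le\alpha-1\le2txy$. In particular
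$\alpha=O(s^2)$, so $\varphi\to0$ at infinity, and by continuity
$\varphi\le\theta$ outside $U$ for some $\theta<1$. Also
\[
 0\le\alpha^n+(-\beta)^n-1\le(n+1)(\alpha-1)\alpha^{n-1}
 \le2t(n+1)xy\,\alpha^{n-1}.
\]
Outside $U$ the integrand is thus at most
$2t(n+1)(\theta f)^{n-1}xs^{-t-2}$. As $xs^{-t-2}$ is integrable, this
part is negligible compared with \eqref{main}. Since $f>1$, we conclude
that $\E Y^2/\E Y\sim\pi\sqrt{t/(t-2)}\,f^n$. Dividing by the estimate in
Lemma~\ref{LE} gives the limit $\sqrt{d/(t-2)}=\sqrt{d/(d-4)}$.
\end{proof}

The proof of Theorem~\ref{T1} is now complete.

\section{Rainbow matchings}\label{S:match}

Janson and Wormald \cite{JW} also consider the number $Z$ of rainbow
perfect matchings in the pairing model with $2n$ vertices of degree $d$
(now of either parity) and $d$ edges of each of $n$ colours. For $d\ge7$
they state the limit of $\E Z^2/(\E Z)^2$ and omit the calculation. We
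close by noting that the method above supplies it quickly.

Put $k=d-1$ and $g=d(k/d)^{2k}$, so that $g>1$ for $d\ge7$. Choosing a
slot at each vertex and an edge of each colour gives
\[
 \E Z=\frac{d^{3n}(2n)!}{[2dn]_{2n}}\sim\sqrt{4\pi nk/d}\;g^n.
\]
Replacing $m$ edges of a given matching in the same way, and using
Euler's beta integral, we obtain
\[
 \frac{\E Z^2}{\E Z}=\sum_{m=0}^n\binom nm\frac{k^{3m}(2m)!}{[2kn]_{2m}}
 =\frac{2kn+1}k\int_0^\infty\frac{(1+kr^2)^n}{(1+r/k)^{2kn+2}}\,dr.
\]
Now take $L=g(1+r/k)^{2k}$ and $h=(L-1)/r-kr$. Since $g>1$, the function
$h$ is strictly convex, and it has $h(1)=h'(1)=0$ and
$h''(1)=2k(d-3)/d$. So $(1+kr^2)/L=1-rh/L$ is maximal only at $r=1$,
where $L=d$, and Laplace's method gives
$\E Z^2/(\E Z)^2\to(d-1)/\sqrt{d(d-3)}$, as stated in \cite{JW}.

\end{document}
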